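# Criticality of the sandpile with threshold dissipation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonconservative sandpile in which a toppling site gives one particle to each neighbour and destroys its surplus. Its criticality has been derived for two one-dimensional chains, while in higher dimensions the evidence has been numerical. We prove that in every dimension $d$ its avalanches have no cutoff independent of the system size $L$. The size-weighted probability that an avalanche lasts at least $r$ steps is at least $c\,r^{1-d^2}$, for $r$ up to order $L^{1/(d+1)}$. Hence the high moments of the avalanche size diverge as powers of $L$. The bound holds for any fixed interval between additions, even when avalanches overlap. We prove a similar bound for the uniformly driven Feder–Feder model with arbitrarily weak reset noise. The argument makes no use of mass balance.

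---

The sandpile of Bak, Tang and Wiesenfeld [1] is the basic example of self-organized criticality. When mass is conserved in the bulk, every added particle has to reach the boundary, and so avalanches must be large [2]. For the Abelian sandpile model (ASM), power law bounds have also been proved using spanning trees [3]. Neither argument is available for non-abelian models that destroy particles in the bulk. Several such models have been solved with random neighbours [4–6], but on a lattice their status is disputed, and it has been argued that they are at best approximately scale invariant [7].

The closest earlier result is due to Ali [8], who studied a sandpile that dissipates only the excess over the threshold. On chains of doublets and of diamonds he found, to leading order in $L$, avalanches of length of order $L$, a power law height profile and $1/f$ noise, also at finite driving rate. His analysis follows a single break point along the chain, and is special to one dimension. In two dimensions, simulations indicate criticality for a directed version [9] and for the stick-slip model of Feder and Feder (FF) [10] with noise [11]. We know of no proof for any of these models with $d\ge2$.

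Here we prove that threshold dissipation preserves criticality in every dimension. By criticality we mean that the size-weighted tail of the avalanche distribution lies above a power law, up to a scale that diverges with $L$. The reason is that each site is joined to the boundary by a path along which the last topplings are ordered in time. Far from the boundary, all these topplings must be recent. Small avalanches started at random places cannot put a long path in order so quickly.

We work on $\Lambda=\{1,\dots,L\}^d$, with $N=L^d$ sites, and measure distances in the maximum norm. A site is *interior* if all its $2d$ nearest neighbours lie in $\Lambda$. Site $x$ has integer height $h_n(x)\ge1$ at step $n$, and topples at this step if $h_n(x)>2d$. The update is parallel:

$$
h_{n+1}(x)=h'_n(x)+\#\{\text{neighbours of }x\text{ that topple at step }n\}+\xi_n(x). \tag{1}
$$

Here $h'_n(x)=1$ if $x$ topples, $h'_n(x)=h_n(x)$ otherwise, and $\xi_n(x)$ counts the particles added from outside. A toppling at height $h$ therefore destroys $h-2d-1$ particles, which the ASM would have kept. The initial configuration is any stable one.

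Particle $k=0,1,2,\dots$ is added at step $\lfloor kT\rfloor$, at an independent uniformly chosen site $X_k$. The interval $T$ is any positive real number, and $\lambda=1/(NT)$ is the driving rate per site. The driving is *slow* if $T$ is so large that the pile is always stable when a particle is added.

A site that topples has received a particle in the preceding step. Select one such particle, by any rule. If it is the added particle $k$, assign the toppling to avalanche $k$. Otherwise assign it to the avalanche of the toppling that sent the particle. Each avalanche is then a tree in space and time, and under slow driving it is the usual avalanche.

For avalanche $k$, let $s$ be the number of topplings, $a$ the number of distinct toppled sites and $t$ the duration. Let the radius $\rho$ be one plus the largest distance of a toppled site from $X_k$. All four are zero if nothing topples. Then $\rho\le a\le s$ and $\rho\le t\le s$. For a nonnegative quantity $f$, put

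$$
\langle f\rangle=\liminf_{K\to\infty}\frac1K\sum_{k<K}\mathbb E f_k ,
$$

and write $\langle f;E\rangle$ for $\langle f\,\mathbf 1_E\rangle$. A lower bound on $\langle f\rangle$ is also one for the steady state average.

In the FF model each site has a real variable $u_x\ge0$, which grows at unit speed. A site with $u_x\ge2d$ is reset, and each of its neighbours is increased by one. Updates are parallel and avalanches are instantaneous. We reset $u_x$ to an independent uniform value in $[0,\varepsilon)$, with $0<\varepsilon\le1/2$, and start from stable values with distinct fractional parts. As observed in Ref. [8], the integers $\lfloor u_x\rfloor+1$ follow the sandpile rule during an avalanche.

Our results are as follows. *For each $d\ge1$ there is a constant $c>0$, depending only on $d$, with these properties. For the slowly driven sandpile,*

$$
\langle a;\rho\ge r\rangle\ \ge\ c\,r^{1-d^2}\qquad\text{for }1\le r\le c\,L^{1/(d+1)}. \tag{2}
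$$

*For the sandpile with any $T>0$, and with $\ell=\min(L,NT)$,*

$$
\langle s;t\ge r\rangle\ \ge\ c\,r^{1-d^2}\qquad\text{for }1\le r\le c\,\ell^{1/(d+1)}. \tag{3}
$$

*For the FF model,*

$$
\langle a;\rho\ge r\rangle\ \ge\ c\,\varepsilon^{d-1}r^{1-d^2}\qquad\text{for }1\le r\le c\,(\varepsilon L)^{1/(d+1)}. \tag{4}
$$

The left side of Eq. (2) is the rate at which a typical site is reached by avalanches of radius at least $r$, when one particle is added per site per unit time. In Eq. (3) we have $\ell=L$ whenever $T\ge L^{1-d}$, which includes all the driving rates of Ref. [8].

Since $s\ge t$, taking the largest allowed $r$ in Eq. (3) gives, for large $\ell$,

$$
\langle s^p\rangle\ \ge\ c_p\,\ell^{(p-d^2)/(d+1)}\qquad(p>d^2). \tag{5}
$$

For $d\ge2$, multiplying Eq. (3) by $r^{d^2-1}$ and summing over $r=1,2,4,\dots$ also gives $\langle s^{d^2}\rangle\ge c'\log\ell$. On the square lattice, for example, $\langle s^4\rangle$ diverges. An exponential or stretched exponential cutoff independent of $L$ is thus excluded in every dimension.

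The proof rests on three facts. The first concerns the toppling rule. Call a site *quiet* during a set of steps if it topples at none of them.

**(A)** *Suppose that an interior site $x$ is quiet during steps $n_1+1,\dots,n_2$. Then, during steps $n_1,\dots,n_2-1$, some neighbour of $x$ is quiet and fewer than $2d$ particles are added at $x$.*

There is nothing to prove if $n_1=n_2$. Otherwise, $h_{n_2}(x)$ is at least one plus the number of particles received during steps $n_1,\dots,n_2-1$. As $h_{n_2}(x)\le2d$, fewer than $2d$ particles were received, and both claims follow.

The other two facts concern only the drive. Put $b=10d$.

**(B)** *Fix a site $x$, an integer $R\ge1$, and a nonrandom set of at least $bN$ particle labels. With probability at least $1-e^{-R}$, every self-avoiding path of $R$ sites starting within distance $2R$ of $x$ contains a site at which at least $2d$ of these particles are added.*

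Indeed, there are at most $(4R+1)^d(2d)^R\le10^{dR}$ such paths. The number $M$ of the chosen particles that fall on a given path is binomial, so

$$
\mathbb P(M\le2dR)\le4^{dR}\,\mathbb E\,2^{-M}\le4^{dR}\Bigl(1-\frac R{2N}\Bigr)^{bN}\le(4e^{-5})^{dR}.
$$

Since $40e^{-5}<e^{-1}$, summing over the paths proves (B).

Next, give particle $k$ the *date* $Y_k=(k+U_k)/N$, where the $U_k$ are auxiliary independent uniform variables in $[0,1)$. Call $(X_k,Y_k)$ the *seed* of avalanche $k$. The seeds are independent, and seed $k$ has density one on $\Lambda\times[k/N,(k+1)/N)$. Hence, for any sites $z_1,\dots,z_m$ and any Borel set $G\subset\mathbb R^m$,

$$
\mathbb E\,\#\{\text{sequences of }m\text{ distinct seeds at }z_1,\dots,z_m\text{ with dates in }G\}\le\kappa^m\operatorname{vol}(G), \tag{6}
$$

with $\kappa=1$. We keep $\kappa\ge1$ general for later use.

For an integer $r\ge1$, set

$$
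V=b+8,\qquad D=\lceil2e^2\kappa V(12e)^d\rceil,\qquad m=Dr^d,\qquad R=2mr=2Dr^{d+1}. \tag{7}
$$

A *chain from $(z_0,y_0)$* is a sequence of distinct seeds $(z_1,y_1),(z_2,y_2),\dots$ such that

$$
\sum_i|z_i-z_{i-1}|\le2R,\qquad\sum_i|y_i-y_{i-1}|\le V. \tag{8}
$$

**(C)** *For fixed $(z_0,y_0)$, with probability at least $1-e^{-m}$, every chain from $(z_0,y_0)$ has fewer than $m$ seeds.*

An initial part of a chain is a chain, so it suffices to count chains of exactly $m$ seeds. In each coordinate, the number of possible sequences of increments is at most $2^m\binom{2R+m}{m}\le(6eR/m)^m$. The allowed dates occupy a volume $(2V)^m/m!\le(2eV/m)^m$. By Eq. (6), the expected number of chains is at most

$$
\Bigl[\frac{2e\kappa V}{m}\Bigl(\frac{6eR}{m}\Bigr)^d\Bigr]^m=\Bigl[\frac{2e\kappa V(12e)^d}{D}\Bigr]^m\le e^{-m},
$$

which proves (C).

We begin with slow driving. Suppose that $R\le L/16$. Call $x$ *central* if all lattice points within distance $3R$ of it are interior sites. There are $(L-6R-2)^d\ge N/2^d$ central sites. Fix one of them, and let $\theta$ be a multiple of $b$. The $bN$ avalanches with dates in $[\theta-b,\theta)$ form the *window*.

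Observe the pile just after the last avalanche of the window. We assume that:

- every site has toppled at least once;
- the event in (B) holds for $x$ and the particles of the window;
- the event in (C) holds for $(x,\theta)$.

A site topples once $2d$ particles have been added to it, so the first assumption has probability tending to one as $\theta\to\infty$. Together the three have probability at least $1-e^{-R}-e^{-m}-o(1)$, which exceeds $1/2$ for large $\theta$.

By (A), each interior site has a neighbour whose last toppling is strictly earlier than its own. Following such neighbours gives a self-avoiding path $x_0=x,x_1,x_2,\dots$, which can end only at the boundary. Let $J$ be the first index with $|x_J-x|=2R$.

The last topplings of $x_0,\dots,x_J$ all belong to the window. If they did not, the earliest of them, that of $x_J$, would precede the window. The $R$ interior sites $x_J,\dots,x_{J+R-1}$ would then be quiet throughout the window. By (A), each would receive fewer than $2d$ of its particles, contrary to (B).

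We now list the avalanches met along the path. Put $j_0=-1$. While $j_{i-1}<J$, let $A_i$ be the avalanche containing the last toppling of $x_{j_{i-1}+1}$. Let $j_i$ be the largest $j\le J$ for which the last toppling of $x_j$ belongs to $A_i$. The avalanches $A_i$ are distinct. Denote their seeds by $(z_i,y_i)$ and their radii by $\rho_i$.

Both $x_{j_{i-1}+1}$ and $x_{j_i}$ lie within distance $\rho_i-1$ of $z_i$. Therefore

$$
|z_1-x|\le\rho_1,\qquad|z_{i+1}-z_i|\le\rho_i+\rho_{i+1}, \tag{9}
$$

and $2R=|x_J-x|\le2\sum_i\rho_i$.

Let $q$ be the first index with $\rho_1+\dots+\rho_q\ge R$. By Eq. (9), the first $q-1$ seeds satisfy the spatial condition in Eq. (8). Their dates decrease and lie in $[\theta-b,\theta)$, so they form a chain from $(x,\theta)$. Hence $q\le m$ by (C).

The terms with $\rho_i<r$ thus contribute at most $mr=R/2$ to $\rho_1+\dots+\rho_q$. The remaining terms contribute at least $R/2$, and this stays true if each is truncated at $R$. We conclude that

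$$
Z(x):=\sum_A\min(\rho,R)\,\mathbf 1_{\{\rho\ge r\}}\ \ge\ \frac R2, \tag{10}
$$

where the sum runs over the avalanches of the window that topple a site within distance $2R$ of $x$. In particular, $\mathbb EZ(x)\ge R/4$ for large $\theta$.

It remains to sum over $x$. The $a$ sites of an avalanche are connected, so a tour around a spanning tree visits all of them in fewer than $2a$ moves. Mark the start of the tour and every $R$th position after it. There are at most $1+2a/R$ marks, and every toppled site is within distance $R$ of a mark. The avalanche therefore enters $Z(x)$ for at most $(1+2a/R)(7R)^d$ sites $x$. Its total contribution to $\sum_xZ(x)$ is at most

$$
\min(\rho,R)\Bigl(1+\frac{2a}R\Bigr)(7R)^d\le(\rho+2a)(7R)^d\le3a\,(7R)^d. \tag{11}
$$

There are at least $N/2^d$ central sites, and each window has $bN$ avalanches. Averaging over the windows gives

$$
\langle a;\rho\ge r\rangle\ \ge\ \frac{R^{1-d}}{12\,b\,14^d}. \tag{12}
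$$

Since $R=2Dr^{d+1}$, this proves Eq. (2). For non-integer $r$ we round up and decrease $c$.

We turn to arbitrary $T$. The pile need no longer be stable when we observe it, and avalanches need not reach a place in the order in which they started. To deal with this, we let the path move back one time step at each move.

Suppose that $R\le\ell/16$, so that $\lambda R\le1$ and $R\le N$. Put $W=\lceil(b+3)NT\rceil$. Then $2R+1\le W\le(b+4)/\lambda$. For a multiple $n$ of $W$, the window now consists of the steps $n-W+1,\dots,n$. The number of particles added during steps $n-W,\dots,n-2R-1$ is at least $(W-2R)/T-1\ge bN$.

Fix a central site $x$. Assume that (B) holds for these particles, that (C) holds for $(x,\lambda n)$, and that every site has toppled by step $n-W$. For large $n$ this again has probability at least $1/2$.

Set $x_0=x$. Given $x_j$, with $j<2R$, let $\sigma_j$ be the last step not later than $n-j$ at which $x_j$ topples. By (A), we can choose a neighbour $x_{j+1}$ that is quiet during steps $\sigma_j,\dots,n-j-1$. It follows that $\sigma_0>\sigma_1>\cdots$, although the walk may now revisit a site.

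We claim that $\sigma_R>n-W$. Suppose not. Then for $R\le j<2R$, the step $\sigma_j$ is the last toppling of $x_j$ up to step $n-W$, and so is determined by the site $x_j$. As the $\sigma_j$ are distinct, these $R$ sites are distinct. They are all quiet during steps $n-W+1,\dots,n-2R$. By (A) this contradicts (B), and the claim follows.

Extract distinct avalanches $A_1,A_2,\dots$ from the topplings $(x_j,\sigma_j)$, $0\le j\le R$, as before. Equation (9) still holds. Since the integers $\sigma_j$ decrease strictly, the duration of $A_i$ satisfies $t_i\ge j_i-j_{i-1}$. Hence $\sum_it_i>R$.

Let $q$ be the first index with $t_1+\dots+t_q\ge R$. Because $\rho_i\le t_i$, the first $q-1$ seeds satisfy the spatial condition in Eq. (8). To check their dates, note that a toppling of avalanche $k$ at step $\sigma$ has $kT<\sigma\le kT+t$, and so

$$
|Y_k-\lambda\sigma|\le\lambda t+1/N .
$$

The numbers $\lambda\sigma_j$, $j\le R$, decrease and lie within $\lambda W$ below $y_0=\lambda n$. Therefore

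$$
\sum_{i<q}|y_i-y_{i-1}|\le\lambda W+2\sum_{i<q}\Bigl(\lambda t_i+\frac1N\Bigr)\le b+4+2\lambda R+\frac{2R}N\le V. \tag{13}
$$

These seeds thus form a chain, and $q\le m$. Consequently Eq. (10) holds with $t$ in place of $\rho$. The sum is now over the avalanches that topple a site within distance $2R$ of $x$ at a step of the window.

We sum over both $x$ and $n$, placing the marks along a tour of the space-time tree of each avalanche. There are at most $1+2s/R$ marks, and the steps within $R$ of a mark meet at most two windows. As in Eq. (11), an avalanche contributes at most $6s(7R)^d$ in total. The first $K$ avalanches account for all topplings in the first $\lfloor KT/W\rfloor$ windows, and $T/W\ge1/[(b+4)N]$. Hence

$$
\langle s;t\ge r\rangle\ \ge\ \frac{R^{1-d}}{24\,(b+4)\,14^d}, \tag{14}
$$

which proves Eq. (3).

Consider next the FF model, where a seed is the site and time at which an avalanche starts. The ordered path exists as for slow driving, because the drive only increases $u_x$. Statement (B) is not needed, since every site topples in every window of length $b>2d$. However, the seeds are no longer independent, and we have to prove Eq. (6). It is enough to do so for dates later than $2d$, by which time every site has been reset.

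Call a reset at time $\tau$ *mature* if the site does not topple again up to time $\tau+1/2$. Until that time, the reset value $\eta<1/2$ does not affect $\lfloor u_x\rfloor$, so it has no influence on the evolution. We may therefore draw $\eta$ at time $\tau+1/2$, independently of the past, and only for mature resets. A site has at most one mature reset in each *slot* $[i/2,(i+1)/2)$.

If the site starts an avalanche at its next toppling, it does so at a date

$$
y=\tau+g-\eta,\qquad g\in\{1,\dots,2d\}, \tag{15}
$$

where $2d-g$ is the number of units received in between. Since $y>\tau+1/2$, every seed comes from a mature reset, and distinct seeds come from distinct ones.

Fix $m$ distinct pairs of a site and a slot. For each pair fix a value of $g$ and an interval $I_i$. When $\eta$ is drawn for pair $i$, the conditional probability that the date (15) lies in $I_i$ is at most $|I_i|/\varepsilon$. The product of the factors $(\varepsilon/|I_i|)\mathbf 1_{\{y\in I_i\}}$ over the draws made so far is therefore a nonnegative supermartingale, in whatever order the draws occur. So the probability that all $m$ resets exist and give dates in their intervals is at most $\prod_i(|I_i|/\varepsilon)$. The joint density of the dates is thus at most $\varepsilon^{-m}$.

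For a given $y$, Eq. (15) allows $2d$ values of $g$, and at most two slots for each. Summing over these choices proves Eq. (6) with $\kappa=4d/\varepsilon$. The argument for slow driving now applies, with $D$ of order $1/\varepsilon$. At most $N(2\theta+1)$ avalanches start by time $\theta$, so the average per avalanche obeys Eq. (12) with an extra factor $1/2$. This proves Eq. (4).

These conclusions do not depend on the details of the rule, which entered only through (A) and the tree structure of avalanches. Equations (2) and (3) remain true if a site toppling at height $h$ is reset to any stable height not exceeding $h-2d$, chosen deterministically or at random. They also hold, with other constants, for the directed dissipative sandpile of Manna, Chakrabarti and Cafiero [9] with particles added everywhere. In that model a site with at least two particles is emptied and sends one to each of its two lower neighbours, and (A) holds for the two upper neighbours.

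Some condition such as (A) is needed. If the threshold of the ASM is raised to $2d+1$, so that each toppling destroys one particle, then (A) fails. The mean number of topplings at distance $r$ from the added particle is then a massive Green function [2], which decays exponentially.

On chains the ordered path gives more: the mean avalanche size diverges for every choice of unit cell. Take a connected chain of $L$ identical cells of $w$ sites each, with bonds only within a cell or between adjacent cells. Let each threshold equal the number of bonds at the site, at most $\Delta$, and let the bonds leaving the two ends carry particles away. Drive slowly, and date the additions by independent Poisson clocks of unit rate.

Suppose that $x$ has at least $n$ cells on either side, and is quiet for a time $\delta\le1$ in the steady state. Its whole path to the boundary is then quiet too. On one side of $x$, each of the nearest $n$ cells must therefore contain a site with fewer than $\Delta$ additions. This has probability at most

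$$
2\Bigl[1-\Bigl(\frac{\delta^\Delta}{e\,\Delta!}\Bigr)^{w}\Bigr]^n ,
$$

which is below $1/2$ for $\delta=Cn^{-1/(w\Delta)}$, with a suitable constant $C$ and large $n$. Thus $x$ is reached by at least $1/(2\delta)$ avalanches per unit time on average. Summing over $x$ gives $\langle a\rangle\ge c\,L^{1/(w\Delta)}$, with $c$ depending on the cell.

Ordering sites by their last topplings is a known device. It underlies the forbidden configurations of the ASM [2], which Ali carried over to this model [8], and the bound on the number of chips in an endless chip-firing game [12]. The count in (C) is the first moment method for increasing sequences of random points, as used by Hammersley [13] and, for constrained paths, by Berger and Torri [14]. The new step is to show that the ordered path must be laid down in bounded time, and to compare this with what small avalanches can do.

On a lattice without boundary, (A) makes a stable state impossible once all sites have toppled. Manna *et al.* [9] conjectured that such endless avalanches are necessary for a dissipative model to be critical. Our results show that the local property (A), which forces them, is sufficient under random driving.

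Equations (2)–(4) are lower bounds, and we do not claim that their exponents are sharp. They do not give an exact scaling form or a power spectrum, and they allow the tail to be dominated by rare, very large avalanches. They therefore leave open the question of exact scale invariance raised in Ref. [7]. Nor do they show that $\langle s\rangle$ diverges for $d\ge2$. That should not be expected from (A) alone: in the simulations of the directed model driven everywhere [9], almost all particles are lost in the bulk and the mean size stays bounded.

In summary, the sandpile with threshold dissipation has no finite avalanche cutoff in any dimension, whether or not its avalanches overlap. The same holds for its directed version and for the FF model with reset noise. In each case a power law lower bound follows from the order in which sites topple, without any conservation law.

---

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

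[2] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).

[3] S. Bhupatiraju, J. Hanson and A. A. Járai, *Inequalities for critical exponents in d-dimensional sandpiles*, arXiv:1602.06475.

[4] H.-M. Bröker and P. Grassberger, Phys. Rev. E **56**, 3944 (1997).

[5] O. Kinouchi and C. P. C. Prado, *On the robustness of scale invariance in SOC models*, arXiv:cond-mat/9901222.

[6] G. Pruessner and H. J. Jensen, *A solvable non-conservative model of self-organized criticality*, arXiv:cond-mat/0104567.

[7] J. A. Bonachela and M. A. Muñoz, *Self-organization without conservation: true or just apparent scale-invariance?*, arXiv:0905.1799.

[8] A. A. Ali, Phys. Rev. E **52**, R4595 (1995); arXiv:cond-mat/9506048. For the earlier history of the model, see the references in Ref. [9].

[9] S. S. Manna, A. D. Chakrabarti and R. Cafiero, *Critical states in a dissipative sandpile model*, arXiv:cond-mat/9909065.

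[10] H. J. S. Feder and J. Feder, Phys. Rev. Lett. **66**, 2669 (1991).

[11] C. J. Pérez, A. Corral, A. Díaz-Guilera, K. Christensen and A. Arenas, Int. J. Mod. Phys. B **10**, 1111 (1996).

[12] A. Björner, L. Lovász and P. W. Shor, European J. Combin. **12**, 283 (1991).

[13] J. M. Hammersley, in *Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 1, p. 345 (1972).

[14] Q. Berger and N. Torri, *Beyond Hammersley's last-passage percolation: a discussion on possible local and global constraints*, arXiv:1802.04046.
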